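# The price of a nominal distribution in stochastic programs with side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most data-driven methods for stochastic programs with side information turn the sample into a nominal conditional distribution. They then optimize against it, or against an ambiguity set that contains it. We find the minimax regret exponent of this whole class of methods. Suppose there are $p$ features and $d$ uncertain parameters, costs are Lipschitz, and the conditional law is smooth of order $s$ in the features. The best regret attainable in this class from $N$ observations is $N^{-\gamma+o(1)}$, where

$$\gamma=\min\Big\{\frac{s}{2s+p},\ \frac1d+\frac{2d}{4d+p(d+2)}\Big\}.$$

The first term is the optimal exponent over all methods. The second is a barrier that neither more smoothness nor a better ambiguity set can lift. We also prove that, once $d$ exceeds a multiple of $\log N$, no nominal distribution improves by more than a constant on nonnegative weights computed from the features alone, under a general class of structural assumptions. In particular, if a single unknown feature is relevant, these methods need $e^{c\min\{p,d\}}$ observations to reach a fixed small regret, whereas $O(\log p)$ observations suffice for a method that uses the cost. All the models considered are correctly specified.

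## 1. Introduction

A decision maker who observes features before acting wants to minimize a conditional expected cost. The standard approach first estimates the conditional distribution of the uncertainty and then solves the resulting stochastic program (Sadana et al. 2025). Bertsimas and Kallus (2020) build this *nominal* distribution by reweighting the sample, and conditional generative models supply it through simulation.

Distributionally robust optimization (DRO) protects the decision by surrounding the nominal distribution with an ambiguity set. Examples are the robustified local methods of Bertsimas et al. (2023), the residuals-based sets of Kannan et al. (2024), and the trimming-based sets of Esteban-Pérez and Morales (2022). The last authors point out that their guarantee suffers from the curse of dimensionality. They raise the question of whether the dimension-free analysis of Gao (2023) can be carried over to conditional problems, possibly under stronger assumptions on the model.

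A second line of work lets the cost guide the learning step (Elmachtoub and Grigas 2022). Its advantage is usually attributed to misspecification. For correctly specified models, Hu et al. (2022) and Elmachtoub et al. (2023) give conditions under which estimating first is the better choice.

The closest result to ours is due to Hong et al. (2026). For a quadratic cost, they show that nonnegative weights that *depend only on the features* have regret at least of order $N^{-4/(4+p)}$, however smooth the problem is. Regret is a squared error in their setting, so this corresponds to the exponent $2/(4+p)$ in ours. Signed weights avoid this limit but may destroy convexity (see also Bertsimas and Koduri 2022). Their lower bound does not cover weights that use the outcomes, generative models, or DRO.

Two other bodies of work address different criteria. Minimax theory for conditional distributions (Tang and Yang 2025, Park et al. 2026) measures error uniformly over test functions, which is much more than one decision problem requires. Lower bounds for omniprediction (Rivkin et al. 2026) concern finitely many outcomes and competition with a benchmark class.

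We ask how well any method built on a nominal distribution can do. Our contributions are the following.

1. *Exact minimax exponent:* We determine the optimal regret exponent of these methods for all $s$, $p$ and $d$. The lower bound allows an arbitrary estimator and an arbitrary ambiguity set around it, even one chosen with knowledge of the cost.

2. *An optimal method with a finite sample guarantee:* We attain this exponent with a weighted sample average approximation whose nonnegative weights use the outcomes. For every $s>2$ and every $d$, its exponent is strictly larger than $2/(4+p)$.

3. *Limits of structural assumptions:* When $d$ is large, we characterize the best nominal distribution under any symmetric, star-shaped class of regression functions. Sparsity, linearity and additivity in the features do not remove the curse of dimensionality for these methods.

The proofs use several classical devices. These are local polynomials (Stone 1980), random bump functions (Bakhvalov 1959), stratification along a space-filling curve (Haber 1966, He and Owen 2016) and moment matching (Lepski et al. 1999). Hiding labels in the outcomes is related to hardness arguments for synthetic data (Dwork et al. 2009).

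Section 2 defines the class of methods. Section 3 states the results, and Section 4 concludes. The longer proofs are in the Appendix.

**Notation.** The norm $\|\cdot\|$ is the maximum norm, and $\|\cdot\|_2$ is the Euclidean norm. We write $\mu\phi=\int\phi\,d\mu$. The set of 1-Lipschitz functions on $[0,1]^d$ is $\mathrm{Lip}$. The positive constants $c,C$ may change from line to line. They may depend on the fixed dimensions and model parameters, except in Section 3.3 and Appendix A.3, where they are universal. All procedures and selections are assumed measurable, and they may be randomized.

## 2. Data-driven optimization with side information

### 2.1. Preliminaries and motivation

Let $\mathbb Q$ be the joint law of the features $z$ and the uncertainty $y\in[0,1]^d$, and let $Q_z$ be the conditional law of $y$. We observe an i.i.d. sample $(z_i,y_i)_{i\le N}$ and a context $z^*$. With $\mu:=Q_{z^*}$ and $X:=[0,1]^{d_x}$, the target problem is

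$$J^*:=\min_{x\in X}J(x),\qquad J(x):=\mu f(x,\cdot).$$

The admissible costs are those with $|f(x,y)-f(x',y')|\le\|x-x'\|+\|y-y'\|$. The *regret* of a data-driven decision $\hat x$ is $\mathbb E J(\hat x)-J^*$.

**Definition 1 (Anchored method).** A method is *anchored* if it computes a probability distribution $\hat Q$ on $[0,1]^d$ without using $f$, and returns

$$\hat x\in\arg\min_{x\in X}\ \sup_{Q\in\hat{\mathcal U}}Qf(x,\cdot)$$

for some set $\hat{\mathcal U}$ of probability distributions containing $\hat Q$. The set $\hat{\mathcal U}$ may depend on the sample and on $f$ in any way.

The choice $\hat{\mathcal U}=\{\hat Q\}$ gives all estimate-then-optimize and generate-then-optimize methods whose training ignores the cost. Every nonempty cost-independent ambiguity set is also covered, by taking $\hat Q$ to be one of its members. So is a ball around $\hat Q$ whose metric or radius is tuned on the cost.

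For example, fix the trimming level in the method of Esteban-Pérez and Morales (2022). Every feasible transportation budget then yields a set containing the projected nearest-neighbor distribution, so the method is anchored however the budget is chosen. Tuning $\hat Q$ itself on the cost falls outside the definition.

For a model $\mathcal M$, let $\mathcal R_N$ be the minimax regret over all methods, with the worst case taken over $\mathbb Q\in\mathcal M$ and all admissible costs. Let $\mathcal R_N^{\rm anc}$ be the same quantity over anchored methods.

### 2.2. From regret to estimation

Put $\chi(R):=5R\log(e/R)$, which is increasing on $[0,1]$.

**Lemma 1.** *If an anchored method has worst-case regret $R$, then $\mathbb E|\hat Q\phi-\mu\phi|\le\chi(R)$ for all $\mathbb Q\in\mathcal M$ and $\phi\in\mathrm{Lip}$.*

*Proof.* For $\epsilon\in(0,1]$, consider the admissible costs

$$f_\pm(x,y)=\tfrac12x_1\big[\pm(\phi(y)-\mu\phi)-\epsilon\big].$$

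Both have $J^*=-\epsilon/2$. If $\pm(\hat Q-\mu)\phi>\epsilon$, the robust objective for $f_\pm$ vanishes when $x_1=0$ and is positive otherwise. The method then loses $\epsilon/2$. Hence $\mathbb P(|(\hat Q-\mu)\phi|>\epsilon)\le\min\{1,4R/\epsilon\}$. Since $|(\hat Q-\mu)\phi|\le1$, integration over $\epsilon$ gives the claim. ∎

This leads us to the quantity

$$\mathcal E_N:=\inf_{\hat Q}\ \sup_{\mathbb Q\in\mathcal M}\ \sup_{\phi\in\mathrm{Lip}}\ \mathbb E|\hat Q\phi-\mu\phi|,$$

where $\hat Q$ ranges over estimators that are probability distributions. The supremum over $\phi$ is outside the expectation. Without side information, the empirical distribution therefore gives $\mathcal E_N\le N^{-1/2}$ in every dimension.

## 3. Finite sample guarantees and minimax regret

### 3.1. The case of a smooth conditional law

The following model is an analogue of arbitrary order, with bounded coefficients, of the density expansion assumed by Esteban-Pérez and Morales (2022). It imposes no smoothness in $y$.

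**Assumption 1 (Model $\mathcal M_s$).** Fix $s>0$ and $L\ge2$, and let $z^*=0$.

1. The features lie in $[-1,1]^p$. Their law is unknown and is at least $L^{-1}$ times the uniform distribution.
2. The measure $\mu$ has no atoms, and $Q_z(dy)=\ell(z,y)\mu(dy)$.
3. For each $y$ there is a polynomial $P_y$ of degree less than $s$, with $P_y(0)=1$ and coefficients bounded by $L$, such that $|\ell(z,y)-P_y(z)|\le L\|z\|^s$ for all $z$.

For $D>0$, define

$$\gamma_s:=\frac{s}{2s+p},\qquad \gamma_*(D):=\frac1D+\frac{2D}{4D+p(D+2)},\qquad\gamma:=\min\{\gamma_s,\gamma_*(d)\}.$$

**Theorem 1 (Minimax regret).** *For all fixed $p,d,d_x\ge1$, in the model $\mathcal M_s$,*

$$\mathcal R_N=N^{-\gamma_s+o(1)}\qquad\text{and}\qquad\mathcal R_N^{\rm anc}=N^{-\gamma+o(1)}.$$

We have $\gamma_*(d)>2/(4+p)$ for every $d$, with equality in the limit $d\to\infty$. Moreover, $\gamma_*(d)<1/2$ if and only if $p(d^2-4)>8d$. Anchoring thus costs nothing in the exponent if $s\le2$ or $d\le2$. When $p(d^2-4)>8d$, it costs a power of $N$ for all large $s$.

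For instance, take $p=d=10$ and let $s$ grow. The exponent of the best method tends to $1/2$, while that of the best anchored method stops at $9/40$. Second-order kernel weights give $1/7$.

The theorem follows from the next two results.

**Theorem 2 (Finite sample guarantee).** *One can compute, without using $f$, a probability distribution $\hat Q$ carried by the observed outcomes and a signed measure $\hat\mu$ of total mass one and total variation at most $C$, with the following property. For each $\mathbb Q\in\mathcal M_s$ and $\phi\in\mathrm{Lip}$, with probability at least $1-Ce^{-c\log^2N}$,*

$$|\hat Q\phi-\mu\phi|\le r_N:=CN^{-\gamma}\log^3N,\qquad|\hat\mu\phi-\mu\phi|\le r_N':=CN^{-\gamma_s}\log^3N.$$

Let $\Phi_t$ be the set of smooth functions on $[0,1]^d$ whose partial derivatives of orders $0,\dots,t$ are bounded by one.

**Theorem 3 (Lower bound for every nominal distribution).** *Let $t\in\{1,2\}$ and $\theta>0$. For all sufficiently large $N$, every estimator $\hat Q$ that is a probability distribution satisfies*

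$$\sup_{\mathbb Q\in\mathcal M_s}\ \sup_{\phi\in\Phi_t}\ \mathbb E|\hat Q\phi-\mu\phi|\ge N^{-\gamma_*(d/t)-\theta}.$$

*The laws used in the proof have bounded densities and are real-analytic in $z$.*

*Proof of Theorem 1.* Apply Theorem 2 to $f(x,\cdot)$ for $x$ in a $1/N$-net of $X$. After enlarging $C$, both bounds hold uniformly over $x\in X$, with probability at least $1-Ce^{-c\log^2N}$. Let $\hat x$ minimize $\hat Qf(x,\cdot)$ and put $\hat J:=\hat Qf(\hat x,\cdot)+r_N$. On this event,

$$J(\hat x)\le\hat J\le J^*+2r_N.\tag{1}$$

The same argument applies with $\hat\mu$ and $r_N'$. Since $J(\hat x)-J^*\le1$ always, both upper bounds follow.

Lemma 1 and Theorem 3 with $t=1$ give $\mathcal R_N^{\rm anc}\ge N^{-\gamma_*(d)-o(1)}$.

It remains to show $\mathcal R_N\ge cN^{-\gamma_s}$, which is the classical two-point argument. Let $z$ be uniform, and let $y$ have conditional density $1\pm\epsilon\zeta(z/b)(2y^{(1)}-1)$. Here $y^{(1)}$ is the first coordinate, and $\zeta$ is a smooth bump supported in $[-1,1]^p$ and equal to one near the origin. Take $b=N^{-1/(2s+p)}$ and $\epsilon=cb^s$.

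For small $c$, both laws belong to $\mathcal M_s$, and the Kullback–Leibler divergence between their $N$-fold products is at most $CN\epsilon^2b^p\le1/2$. For $f=x_1(y^{(1)}-1/2)$ we have $J(x)=\pm\epsilon x_1/6$. The two losses of any decision add up to $\epsilon/6$, and Le Cam's inequality completes the proof. ∎

**Remark 1 (Origin of the exponent).** Consider variation in $y$ at scales just below $N^{-1/d}$. Its dependence on $z$ cannot be learned without the cost. To have error $N^{-1/d}h^2$ against it, a probability distribution must put most of its mass near the roughly $Nh^p$ outcomes whose features lie within $h$ of the context. Such a distribution has quadrature error of order at least $(Nh^p)^{-1/2-1/d}$. The two errors balance at $N^{-\gamma_*(d)}$.

**Remark 2 (DRO without an anchor).** Consider the set

$$\Big\{Q:\ \sup_{x\in X}|(Q-\hat\mu)f(x,\cdot)|\le r_N'\Big\}$$

of probability distributions. It contains $\mu$ with high probability, so DRO over it satisfies (1) with $r_N'$ in place of $r_N$, taking $\hat J$ to be its optimal value. It also preserves convexity in $x$. This is a cost-targeted set in the spirit of Fang et al. (2026), here centered at a signed measure. When $\gamma<\gamma_s$, Theorem 1 shows that no ambiguity set containing a cost-independent distribution can match it.

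### 3.2. The case of convex costs

The barrier persists for costs that are convex in the uncertainty.

**Corollary 1.** *In the model $\mathcal M_s$, consider any method whose ambiguity set does not depend on $f$. Its worst-case regret $R$ over admissible costs that are linear in $x$ and convex in $y$ is at least $N^{-\gamma_*(d/2)-o(1)}$.*

*Proof.* Put $e(\phi):=\sup_{Q\in\hat{\mathcal U}}Q\phi-\mu\phi$. For convex $\phi\in\mathrm{Lip}$, use the costs $\frac12x_1(\phi(y)-\mu\phi\mp\epsilon)$. The method loses $\epsilon/2$ whenever $\pm e(\phi)>\epsilon$. As in Lemma 1, $\mathbb E|e(\phi)|\le\chi(R)$.

Let $\phi_0(y)=\frac d2\|y\|_2^2$, and choose $\hat Q\in\hat{\mathcal U}$ within $e^{-N}$ of maximizing $Q\phi_0$. For $\psi\in\Phi_2$, both functions $\phi_0\pm\psi$ are convex and $C$-Lipschitz, and

$$\pm(\hat Q-\mu)\psi\le e(\phi_0\pm\psi)-e(\phi_0)+e^{-N}.$$

Hence $\mathbb E|(\hat Q-\mu)\psi|\le C\chi(R)+e^{-N}$. Now apply Theorem 3 with $t=2$. ∎

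### 3.3. The case of high-dimensional uncertainty

We now ask whether stronger assumptions on the role of the features can help. Fix an arbitrary feature space, a feature law and a context $z^*$. Let $\mathcal G$ be a nonempty set of functions of $z$ with values in $[-1,1]$, closed under multiplication by scalars in $[-1,1]$.

Let $\mathcal M(\mathcal G)$ consist of the conditional laws for which $z\mapsto Q_z\phi$ is a constant plus a member of $\mathcal G$, for every measurable $\phi$ with $|\phi|\le1$. Smoothness, additivity, sparsity and index structure can all be imposed in this way. Define

$$A_N:=\inf_W\ \sup_{g\in\mathcal G}\ \mathbb E\Big[\Big|\sum_{i=1}^NW_ig(z_i)-g(z^*)\Big|+\|W\|_2\Big],$$

where $W$ ranges over probability vectors computed from $z_1,\dots,z_N$ and independent randomness. This is the optimal trade-off between bias and noise for nonnegative weights that ignore the outcomes.

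**Theorem 4 (Reduction to nonnegative weights).** *In the model $\mathcal M(\mathcal G)$, we have $\mathcal E_N\le A_N$ for every $d$. If $2^d\ge CN^3$, then*

$$\chi(\mathcal R_N^{\rm anc})\ge\mathcal E_N\ge cA_N.$$

In this regime the outcomes do not help to build a nominal distribution. In particular, they do not help to select features.

**Corollary 2 (Exponential separation).** *Let $z$ be uniform on $\{-1,1\}^p$, and let the model consist of all $Q_z$ that depend on a single, unknown coordinate of $z$. For every context $z^*$,*

$$\mathcal R_N^{\rm anc}\ge c\quad\text{if }N\le c\,e^{\min\{p,d\}/8},\qquad\text{whereas}\qquad\mathcal R_N\le C\sqrt{\frac{\log(2p)+d_x\log(2N)}{N}}.$$

*Proof.* The model is $\mathcal M(\mathcal G)$ with $\mathcal G=\{z\mapsto az^{(j)}:|a|\le1,\ j\le p\}$. Average over the $p$ functions $g(z)=z^{*(j)}z^{(j)}$. This gives

$$A_N\ge1-\frac1p\,\mathbb E\max_{i\le N}\langle z^*,z_i\rangle\ge1-\sqrt{\frac{2\log N}p}\ge\frac12,$$

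and Theorem 4 yields the first claim.

For the second, subtract $f(x,0)$ from the cost, so that $|f|\le1$. For $x$ in a $1/N$-net of $X$, let $\hat a_0(x)$ and $\hat a_j(x)$ be the sample means of $f(x,y)$ and $z^{(j)}f(x,y)$. Let $\epsilon$ be the largest error of all these means. By Hoeffding's maximal inequality, $\mathbb E\epsilon$ is at most of the stated order.

Estimate $J(x)$ by $\hat a_0(x)+z^{*(j)}\hat a_j(x)$, where $j\ge1$ maximizes $|\hat a_j(x)|$. If $j$ is the relevant coordinate, the error is at most $2\epsilon$. Otherwise $|\hat a_j(x)|\le\epsilon$ and the true coefficient is at most $2\epsilon$ in absolute value, so the error is at most $4\epsilon$. Minimizing the estimate over the net proves the claim. ∎

The lower bound extends to every larger model, including linear, additive and single-index models for $z\mapsto Q_z$.

## 4. Conclusions

Committing to a cost-independent nominal distribution has a statistical price, even under correct specification. We have computed that price, up to subpolynomial factors, for smooth conditional laws and Lipschitz costs. We have also shown that it can be exponential in the dimensions. Robustification around the nominal distribution does not recover the loss, but signed centers and cost-dependent ambiguity sets can.

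The results have limits. They are worst-case over costs and concern a fixed context. They do not cover assumptions that exploit the geometry of $y$, such as independent additive noise. For convex costs we have proved only a lower bound, and the exact exponent remains open.

## Appendix A. Proofs of theoretical results

### A.1. Proof of Theorem 2

We may take $N$ large. We may also take $d\ge2$, because embedding $[0,1]$ in the square does not change $\gamma$. An event is *negligible* if its probability is at most $Ce^{-c\log^2N}$. A union of polynomially many negligible events is negligible.

We describe the procedure on an infinite i.i.d. sequence. Each step reads fresh observations until it has those it needs. We will check that reading more than $N$ is negligible. If that happens, or if a step is undefined, we return $\delta_{y_1}$.

Let $M=2^I$ be the largest power of two not exceeding $N/\log^4N$. Fix a constant $\bar b\in(0,1]$ such that $|\ell(z,y)-1|\le1/2$ for $\|z\|\le\bar b$. We will take $\bar b$ sufficiently small. The constants in (2)–(5) and Lemma 2 do not depend on it.

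**Step 1: Blocks of observations.** Let $\Pi$ be the space of polynomials of degree less than $s$, with a fixed norm. Let

$$V=\{-\tfrac12+j/\lceil s\rceil:\ 0\le j\le\lceil s\rceil\}^p,\qquad\Lambda_u(P)=\frac1{|V|}\sum_{v\in V}P(uv),\quad u\in[0,1].$$

Then $\Lambda_0(P)=P(0)$. The symmetry of $V$ gives $\|\Lambda_u-\Lambda_0\|\le Cu^2$.

A *block at scale $b\le\bar b$* is obtained by taking, for each $v\in V$ in turn, the next observation $(z_v,y_v)$ with $\|z_v/b-v\|\le\eta$. Here $\eta\le1/2$ is a small constant. Outside a negligible event, $m\ge\log^2N$ blocks require at most $Cmb^{-p}$ observations.

Evaluation on $V$ is injective on $\Pi$. For small $\eta$, every linear functional $\Lambda$ on $\Pi$ therefore has a representation

$$\Lambda(P)=\sum_v\lambda_vP(z_v/b)$$

of minimum Euclidean norm. This representation is linear in $\Lambda$ and satisfies $\sum_v|\lambda_v|\le C\|\Lambda\|$. For $\Lambda=\Lambda_1$ and $z_v/b=v$, all the weights equal $1/|V|$. By continuity, the weights for $\Lambda_1$ are positive if $\eta$ is small.

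Put $T_\Lambda=\sum_v\lambda_v\delta_{y_v}$. By Assumption 1,

$$\frac{d\,\mathbb ET_\Lambda}{d\mu}(y)=\Lambda[P_y(b\,\cdot)]+O(\|\Lambda\|b^s).\tag{2}$$

Fix $h\le\bar b$. A *near draw* is a draw from $T_{\Lambda_1}$, using a fresh block at scale $h$. Its law $\nu$ satisfies

$$\frac{d\nu}{d\mu}(y)=\Lambda_h(P_y)+O(h^s)=1+O(h^{\min\{s,2\}}),\qquad\frac12\le\frac{d\nu}{d\mu}\le\frac32.\tag{3}$$

Put $\Delta=\nu-\mu$. Given $m$ blocks at a scale $b\in[h,\bar b]$, let $\hat\mu$ and $\hat\nu$ be the averages of $T_{\Lambda_0}$ and $T_{\Lambda_{h/b}}$. Let $\hat\Delta=\hat\nu-\hat\mu$.

**Lemma 2.** *Let $|g|\le\mathbb I_A$ with $\mu(A)\le4/K$. Let $\epsilon\in(0,1]$ and $m\ge K\epsilon^{-2}\log^2N$. Outside a negligible event,*

$$|(\hat\mu-\mu)g|+|(\hat\nu-\nu)g|\le C\,\frac{b^s+\epsilon}K,$$

*and, if $s>2$,*

$$|(\hat\Delta-\Delta)g|\le C\,\frac{h^2}{b^2}\,\frac{b^s+\epsilon}K.$$

*Proof.* We have $\Lambda_{h/b}[P_y(b\,\cdot)]=\Lambda_h(P_y)$. By (2) and (3), the biases of $\hat\mu$ and $\hat\nu$ have $\mu$-densities $O(b^s)$.

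The measure $\hat\Delta$ is an average of $T_\Lambda$ with $\|\Lambda\|\le C(h/b)^2$. Its bias has density $O(h^2b^{s-2}+h^s)$, which is $O(h^2b^{s-2})$ when $s>2$.

Finally, $|T_\Lambda g|\le C\|\Lambda\|$ and $\mathbb E(T_\Lambda g)^2\le C\|\Lambda\|^2/K$. By Bernstein's inequality, a deviation of the average by more than $\|\Lambda\|\epsilon/K$ is negligible. ∎

For $0\le j\le I$, set

$$b_j=\bar b\,(2^j/M)^{1/(2s+p)},\qquad m_j=\lceil2^jb_j^{-2s}\log^2N\rceil.$$

Drawing $m_j$ blocks at scale $b_j$ requires at most $CM\log^2N$ observations.

The signed measure in the theorem is $\hat\mu$, computed from $m_0$ blocks at scale $b_0$. Its total mass is one, so we may assume $|\phi|\le1$. Lemma 2 with $K=1$ and $\epsilon=b_0^s$ bounds its error by $CM^{-\gamma_s}$, as required.

If $s\le2$, take $h=b_0$ and let $\hat Q$ be the empirical distribution of $\lfloor M^{2\gamma_s}\rfloor$ near draws. This requires at most $CM$ observations. By (3) and Hoeffding's inequality, the error is at most $CM^{-\gamma_s}\log N$ outside a negligible event. This proves the theorem for $s\le2$.

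From now on, $s>2$. Let $n=2^{j_*}$ be the largest power of two not exceeding $M^{2d\gamma/(d+2)}$, and set $h=\bar b(n/M)^{1/p}$. Since $n\le M^{2\gamma_s}$, we have $h\le b_0$. Moreover,

$$n^{-1/2-1/d}\le2M^{-\gamma},\qquad h^2M^{-(s-2)/(2s+p)}\le M^{-\gamma},\qquad h^2M^{-1/d}\le M^{-\gamma}.\tag{$*$}$$

The last inequality holds because $\frac1d+\frac2p\big(1-\frac{2d\gamma}{d+2}\big)\ge\gamma$ is equivalent to $\gamma\le\gamma_*(d)$.

**Step 2: A balanced partition.** The Hilbert curve is a surjection $H:[0,1]\to[0,1]^d$ with $\|H(u)-H(u')\|\le C|u-u'|^{1/d}$. The map $y\mapsto\min H^{-1}(y)$ is a Borel injection.

Take $M\lceil\log^2N\rceil$ observations with $\|z\|\le\bar b$, and sort their outcomes by this map. Cut $[0,1]$ into $M$ intervals containing equally many of them, with the cuts at order statistics. The sampling law has no atoms, so the interval probabilities are sums of uniform spacings. Outside a negligible event, they all lie in $[1/(2M),2/M]$.

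The sampling law has $\mu$-density in $[1/2,3/2]$. Merging adjacent intervals in pairs and taking preimages thus gives nested partitions $\mathcal C_0,\dots,\mathcal C_I$ of $[0,1]^d$ with $|\mathcal C_j|=2^j$ and

$$\tfrac13\,2^{-j}\le\mu(A)\le4\cdot2^{-j}\quad(A\in\mathcal C_j),\qquad\sum_{A\in\mathcal C_j}\operatorname{diam}(A)^d\le C.\tag{4}$$

**Step 3: Correcting the near draws, from fine to coarse.** Set $u_{I+1}=0$. For $j=I,\dots,0$, compute $\hat\nu$ and $\hat\Delta$ from $m_j$ fresh blocks at scale $b_j$. Define $u_j=u_{j+1}+a_j$, where on each $A\in\mathcal C_j$

$$a_j=\frac{\hat\Delta(A)-\hat\nu(u_{j+1}\mathbb I_A)}{\hat\nu(A)}.$$

Let $\rho_j=d\Delta/d\nu-u_j$, and let $E_j$ denote conditional expectation under $\nu$ given $\mathcal C_j$. Without the hats, the ratio above would equal $E_j\rho_{j+1}$. Hence

$$\epsilon_j:=\|E_j\rho_j\|_\infty=\|E_j\rho_{j+1}-a_j\|_\infty.$$

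Also put $\epsilon_{I+1}:=\|\rho_{I+1}\|_\infty$, which is at most $Ch^2$ by (3).

Apply Lemma 2, conditionally on the earlier steps, with $K=2^j$ and $\epsilon=b_j^s$. The numerator of $a_j$ has error at most $C2^{-j}(h^2b_j^{s-2}+b_j^s\|u_{j+1}\|_\infty)$. The denominator has relative error at most $Cb_j^s$, which is at most $1/2$ for small $\bar b$. The true ratio is bounded by $Ch^2+\|u_{j+1}\|_\infty$. Therefore, outside a negligible event,

$$\epsilon_j\le C\big(h^2b_j^{s-2}+b_j^s\|u_{j+1}\|_\infty\big)\qquad(0\le j\le I).\tag{5}$$

The tower property gives $\|a_j\|_\infty\le\epsilon_j+\epsilon_{j+1}$. Let $U=\max_j\|u_j\|_\infty$. The $b_j$ form a geometric sequence, so (5) yields

$$U\le2\sum_{j=0}^{I+1}\epsilon_j\le Ch^2+C\bar b^sU.$$

For small $\bar b$ we conclude that $U\le Ch^2$ and $\epsilon_j\le Ch^2b_j^{s-2}$.

Define $w=1-u_0$ and $\tilde\nu=w\nu$. For large $N$ we have $1/2\le w\le2$. Also, $\tilde\nu-\mu=\rho_0\nu$.

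Call $g$ *regular* if $|g|\le1$ and its oscillation on every cell $A$ of every partition is at most $\operatorname{diam}(A)$. We claim that

$$|(\tilde\nu-\mu)g|\le CM^{-\gamma}\log N\qquad\text{for every regular }g.\tag{6}$$

Write $g=\sum_{j=0}^Ig_j+(g-E_Ig)$, where $g_0=E_0g$ and $g_j=E_jg-E_{j-1}g$. By (3), (4) and Hölder's inequality,

$$\nu|g_j|\le C2^{-j/d},\qquad\nu|g-E_Ig|\le CM^{-1/d}.$$

For $j\ge1$, the function $\rho_0-\rho_j$ is constant on the cells of $\mathcal C_{j-1}$, and so is orthogonal to $g_j$. Thus $\nu(g_j\rho_0)=\nu(g_jE_j\rho_j)$ for all $j\ge0$. Since $\|\rho_0\|_\infty\le Ch^2$,

$$|(\tilde\nu-\mu)g|\le Ch^2\Big(\sum_{j=0}^I2^{-j/d}b_j^{s-2}+M^{-1/d}\Big).$$

The summands form a geometric sequence, so the largest is at $j=0$ or $j=I$. Both are controlled by $(*)$, which proves (6).

**Step 4: Stratification.** Generate near draws, and accept a draw $y$ with probability $w(y)/2$. For $A\in\mathcal C_{j_*}$, let $Y_A$ be the first accepted draw in $A$. These variables are independent, and $Y_A$ has law $\tilde\nu$ conditioned on $A$. Since $\tilde\nu(A)\ge c/n$, outside a negligible event $n\lceil\log^2N\rceil$ draws suffice. They require at most $CM\log^2N$ observations.

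Compute $\hat\mu$ from $m_0$ fresh blocks at scale $b_0$, and set

$$\hat Q=\sum_{A\in\mathcal C_{j_*}}\hat\mu(A)\,\delta_{Y_A}.$$

We have $m_0\ge n\bar b^{-2s}\log^2N$. Lemma 2 with $K=n$ and $\epsilon=\bar b^s$ gives $|\hat\mu(A)-\mu(A)|\le C\bar b^s/n$. For small $\bar b$, it follows from (4) that $0\le\hat\mu(A)\le8/n$. Hence $\hat Q$ is a probability distribution outside a negligible event. On that event we return $\delta_{y_1}$. All the steps together read at most $CM\log^3N\le N$ observations.

Let $\bar\phi$ equal $\tilde\nu(\phi\mathbb I_A)/\tilde\nu(A)$ on each $A\in\mathcal C_{j_*}$. Both $\phi$ and $\bar\phi$ are regular, and $\tilde\nu(\phi-\bar\phi)=0$. Therefore

$$(\hat Q-\mu)\phi=\sum_A\hat\mu(A)\big(\phi(Y_A)-\bar\phi|_A\big)+(\hat\mu-\mu)\bar\phi+(\tilde\nu-\mu)(\phi-\bar\phi).$$

Given $\hat\mu$ and Steps 2 and 3, the first term is a sum of independent centered variables. By (4), their squared ranges add up to at most

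$$Cn^{-2}\sum_A\operatorname{diam}(A)^2\le Cn^{-1-2/d}.$$

By Hoeffding's inequality, this term is at most $Cn^{-1/2-1/d}\log N$ in absolute value, outside a negligible event. The second term is at most $CM^{-\gamma_s}$ by Lemma 2. The third is bounded by (6). By $(*)$, the total is at most $CM^{-\gamma}\log N\le CN^{-\gamma}\log^3N$. ∎

### A.2. Proof of Theorem 3

Let $\mathcal E$ be the worst-case error in the statement, and put $D=d/t$. Fix $\vartheta\in(0,1]$ with $\vartheta/D<\theta$, and an integer $k\ge3/\vartheta$. Constants may depend on $\vartheta$ and $k$.

Let $K$ be the smallest power of $2^d$ that is at least $N^{1+\vartheta}$. Set

$$\delta=K^{-1/d},\qquad\lambda=2N/K,\qquad h=N^{-D/(4D+p(D+2))}.$$

Then $h^2\ge N^{-1/2}$, the quantity $Nh^p$ is a power of $N$ with exponent in $(0,1)$, and

$$N^{-1/D}h^2=(Nh^p)^{-1/2-1/D}=N^{-\gamma_*(D)}.\tag{7}$$

For a dyadic cube $B$, let $B^\circ$ be the concentric cube of half the side. Let $\psi_B$ be a rescaled copy of a fixed smooth bump. It takes values in $[0,1]$, equals one on $B^\circ$, and is supported in the interior of $B$.

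**Step 1: The prior.** Partition $[0,1]^d$ into $K$ cubes of side $\delta$. Give each an independent type $(a_B,\beta_B)$, uniform on $[1,2]\times[0,\kappa]$, where $\kappa\le1$ is a small constant. Put

$$g(z)=\|z\|_2^2/p,\qquad q_B(z)=a_B+\beta_Bg(z)\in[1,3].$$

Let $\mathbb Q$ have density proportional to $\sum_Bq_B(z)\mathbb I_{B^\circ}(y)$. For $y\in B^\circ$,

$$\ell(z,y)=\frac{1+(\beta_B/a_B)g(z)}{1+\bar\beta g(z)},\qquad\bar\beta=\frac{\sum_B\beta_B}{\sum_Ba_B}\le\kappa.$$

The $z$-derivatives of $\ell-1$ up to order $\lceil s\rceil$ are $O(\kappa)$. The law of $z$ is at least half the uniform distribution. Thus $\mathbb Q\in\mathcal M_s$ for small $\kappa$.

We Poissonize the sample. Given the types, generate independently for each $B$ a Poisson process of intensity $\lambda q_B(z)$ relative to the uniform distribution on $[-1,1]^p\times B^\circ$. The total number of points has mean at least $2N$.

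Apply the estimator to $N$ of these points, chosen at random. If there are fewer, which has probability at most $e^{-cN}$, define it arbitrarily. Let $\mathcal D$ denote all the points and this randomization. For any random $\phi\in\Phi_t$ that is conditionally independent of $\mathcal D$ given the types,

$$\mathbb E|(\hat Q-\mu)\phi|\le\mathcal E+2e^{-cN}.\tag{8}$$

Let $G$ be the event that no cube holds more than $k$ points. Then $\mathbb P(G^c)\le K(3\lambda)^{k+1}\le CN^{-2}$.

Call a cube *good* if it holds at most $k$ points and their features satisfy $\prod_ig(z_i)\le h^2$. Empty cubes are not good. Let $\omega$ be the mass that $\hat Q$ puts outside the good cubes.

**Step 2: Mass outside the good cubes causes bias.** By the Riesz representation theorem, there is a polynomial $S(a,\beta)$ such that, under the law of one type,

$$\mathbb E[S(a,\beta)P(a,\beta)]=P(0,1)\quad\text{for every polynomial }P\text{ of degree at most }k.\tag{9}$$

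Let $\bar q_B$ be the average of $q_B$ over $[-1,1]^p$. Define

$$\tau_B=c_1S(a_B,\beta_B)e^{\lambda\bar q_B},\qquad\phi=c_2\delta^t\Big(1+\sum_B(\tau_B-1)\psi_B\Big).$$

Choose $c_1,c_2>0$ small enough that $|\tau_B|\le1$ and $\phi\in\Phi_t$.

The types remain independent given $\mathcal D$. Suppose $B$ holds $m\le k$ points, with features $z_1,\dots,z_m$. Its likelihood is proportional to $e^{-\lambda\bar q_B}\prod_iq_B(z_i)$. The product has degree $m$ in the type, and $q_B=g$ at $(a,\beta)=(0,1)$. Hence (9) gives

$$\mathbb E[\tau_B\mid\mathcal D]=\frac{c_1\prod_ig(z_i)}{\mathbb E\big[e^{-\lambda\bar q_B}\prod_iq_B(z_i)\big]}\ge c_13^{-k}\prod_ig(z_i),$$

where the expectation in the denominator is over the type only.

For $y\in B$ we have $\phi(y)\ge c_2\delta^t\tau_B$. On $G$, the posterior mean of $\phi(y)$ is therefore nonnegative everywhere, and at least $c\delta^th^2$ outside the good cubes. Since $\hat Q$ is a *nonnegative* measure determined by $\mathcal D$,

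$$\mathbb E\,\hat Q\phi\ge c\delta^th^2\,\mathbb E\omega-C\delta^tN^{-2}.$$

On the other hand, $\mu\phi=c_2\delta^t\sum_Ba_B\tau_B/\sum_Ba_B$. Expand $e^{\lambda\bar q_B}$ to order $k-1$. Each polynomial $a_B\bar q_B^{\,j}$ with $j<k$ has degree at most $k$ and vanishes at $(0,1)$. So (9) gives $\mathbb E[a_B\tau_B]=O(\lambda^k)$. By independence,

$$\mathbb E|\mu\phi|\le C\delta^t(\lambda^k+K^{-1/2})=o(\delta^th^2).$$

If $\mathbb E\omega\ge2^{-d-5}$, then (7) and (8) yield

$$\mathcal E\ge c\delta^th^2\ge cN^{-\gamma_*(D)-\vartheta/D}.$$

**Step 3: Mass inside the good cubes causes quadrature error.** Suppose instead that $\mathbb E\omega<2^{-d-5}$.

We have $g(z)\ge\|z\|^2/p$, and $\|z\|^p$ is uniform on $[0,1]$ when $z$ is uniform. A product of $m$ independent uniform variables is at most $u\in(0,1)$ with probability $u\sum_{j<m}\log^j(1/u)/j!$. The expected number of good cubes is therefore at most

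$$K\sum_{m=1}^k(3\lambda)^m\,Ch^p\log^kN\le CNh^p\log^kN=:n/4.$$

By Markov's inequality, with probability at least $1/2$ there are at most $n$ good cubes and $\omega\le2^{-d-3}$.

Partition $[0,1]^d$ into $K'$ coarse cubes, where $K'$ is the smallest power of $2^d$ that is at least $2n$. For large $N$, we have $K'\le4^{-d}K$. The middle cube of each coarse cube $B'$ is then a union of $2^{-d}K/K'$ fine cubes, each of $\mu$-mass at least $1/(2K)$. Hence $\mu\psi_{B'}\ge2^{-d-1}/K'$.

On the event above, at least $K'/2$ coarse cubes contain no good cube. Their total $\hat Q$-mass is at most $\omega$, so

$$\sum_{B'}|(\hat Q-\mu)\psi_{B'}|\ge2^{-d-2}-\omega\ge2^{-d-3}.$$

Take independent uniform signs $\sigma_{B'}$, and put

$$\phi'=c_3(K')^{-1/D}\sum_{B'}\sigma_{B'}\psi_{B'},$$

with $c_3$ small enough that $\phi'\in\Phi_t$. The Khintchine and Cauchy–Schwarz inequalities give $\mathbb E|(\hat Q-\mu)\phi'|\ge c(K')^{-1/2-1/D}$. By (7) and (8),

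$$\mathcal E\ge cN^{-\gamma_*(D)}\log^{-C}N.$$

In both cases, $\mathcal E\ge N^{-\gamma_*(D)-\theta}$ for all large $N$. ∎

### A.3. Proof of Theorem 4

For the upper bound, take $\hat Q=\sum_iW_i\delta_{y_i}$ and shift $\phi$ so that $|\phi|\le1$. Given the features and $W$, the bias is $\sum_iW_ig(z_i)-g(z^*)$ for some $g\in\mathcal G$. The standard deviation is at most $\|W\|_2$. Thus $\mathcal E_N\le A_N$.

The inequality $\chi(\mathcal R_N^{\rm anc})\ge\mathcal E_N$ is Lemma 1. It remains to consider an estimator $\hat Q$ with worst-case error $\mathcal E$ and show that $\mathcal E\ge cA_N$.

**Step 1: Hidden labels.** Let $K=2^d$. Choose $\sigma:\{0,1\}^d\to\{-1,0,1\}$ uniformly among the maps that take the values $-1,0,1$ exactly $K/4,K/2,K/4$ times. For $g\in\mathcal G$, define

$$Q_z(\{v\})=\frac2K\,|\sigma(v)|\Big(1+\frac{g(z)\sigma(v)}2\Big),\qquad v\in\{0,1\}^d.$$

This law belongs to $\mathcal M(\mathcal G)$. Given the features, the labels $\sigma_i:=\sigma(y_i)$ are independent signs with means $g(z_i)/2$.

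Given the features and labels, the outcomes are distinct except with probability at most $2N^2/K$. If they are distinct, then by symmetry they form a uniform tuple of distinct vertices.

At a cost of $2N^2/K$ in total variation, we may therefore work in the following experiment. The outcomes are a uniform tuple of distinct vertices, independent of the features and labels. The map $\sigma$ is then uniform subject to $\sigma(y_i)=\sigma_i$. In this experiment, every test function in $\mathrm{Lip}$ determined by $\sigma$ has expected error at most $\mathcal E':=\mathcal E+2N^2/K$.

Let $W_i$ be the $\hat Q$-mass of the points whose nearest observed outcome is $y_i$, with ties broken by index. Then $W$ is computed from the features and independent randomness, by a rule that does not depend on $g$. It is independent of the labels given the features. Put

$$T=\int\min_i\|y-y_i\|\,\hat Q(dy).$$

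**Step 2: The estimator stays close to the observed outcomes.** Let $\phi_0$ be the distance to $\{v:\sigma(v)\ne0\}$, so that $\mu\phi_0=0$. Fix $y$ and a nearest vertex $v$. All other vertices are at distance at least $1/2$ from $y$.

If $v$ was observed, then $\phi_0(y)=\min_i\|y-y_i\|$. Otherwise $\sigma(v)=0$ with conditional probability at least $1/2$, and in that case $\phi_0(y)\ge1/2$. Either way, the conditional mean of $\phi_0(y)$ is at least $\frac14\min_i\|y-y_i\|$. Thus $\mathbb ET\le4\mathcal E'$.

**Step 3: Comparison with the weights.** Let $\phi_1$ be a 1-Lipschitz extension of $\sigma/2$ to $[0,1]^d$. Then $\mu\phi_1=g(z^*)/4$, and $|\hat Q\phi_1-\frac12\sum_iW_i\sigma_i|\le T$. Consequently,

$$\mathbb E\Big|\sum_iW_i\sigma_i-\tfrac12g(z^*)\Big|\le10\,\mathcal E'.$$

Condition on the features and on $W$. By Jensen's inequality, the left-hand side is at least $\frac12\mathbb E|\sum_iW_ig(z_i)-g(z^*)|$.

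Each $\sigma_i$ takes each sign with conditional probability at least $1/4$. Symmetrization and Khintchine's inequality then show that the left-hand side is also at least $c\,\mathbb E\|W\|_2$.

Taking the supremum over $g$ gives $A_N\le C(\mathcal E+N^2/K)$. Since $A_N\ge N^{-1/2}$, the last term can be absorbed once $K$ is a sufficiently large multiple of $N^3$. ∎
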